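# The positive Tingley problem for order unit spaces, operator systems and JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every surjective isometry between the positive unit spheres of two order unit spaces extends to a linear isometric order isomorphism. This settles Peralta's positive version of Tingley's problem for a class of spaces with no multiplication, including the self-adjoint parts of all operator systems. We also settle the problem for all JB-algebras, unital or not.

## 1. Introduction

For an ordered normed space $E$, put
$$S(E)=\{a\in E: a\ge 0,\ \|a\|=1\}.$$
Peralta [P, Problem 1.1] asked, for spaces of operators, whether every surjective isometry $S(E)\to S(F)$ extends to a linear isometry of $E$ onto $F$. Leung, Ng and Wong [LNW1, Problem 1] state the problem for ordered Banach spaces with generating cones. The recently announced solution of the classical Tingley problem [O] does not answer it, since that result requires an isometry of the whole sphere.

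**Previous results.** The answer is known to be positive for:

- matrix algebras (Nagy [N]), and $B(H)$ and $K(\ell^2)$ (Peralta [P]);
- $C(K)$ and commutative $L^p$-spaces [LNW1], $C_0(X)$ (Ezumi, Lin and Miura [ELM]), and some spaces of differentiable functions [EHKL, L];
- von Neumann algebras and AW\*-algebras (Leung, Ng and Wong [LNW2]);
- JBW\*-algebras whose type $I_2$ part is atomic (Peralta and Saavedra [PS1]).

General C\*-algebras are the subject of two October 2026 preprints. Peralta and Saavedra [PS2] characterize projections metrically. The preprint [W], which I know only through its citation in [PS2], concerns recovering the Jordan structure from the positive sphere. I therefore claim no priority for the C\*-algebra case, although it is proved independently below.

**New results.** All spaces are assumed nonzero.

**Theorem A.** *Let $V,W$ be order unit spaces, not necessarily complete. Every surjective isometry $\Delta:S(V)\to S(W)$ extends uniquely to a linear map $V\to W$. The extension is a unital isometric order isomorphism.*

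**Theorem B.** *Let $A,B$ be JB-algebras, not necessarily unital. Every surjective isometry $\Delta:S(A)\to S(B)$ extends uniquely to an isometric Jordan isomorphism $A\to B$.*

Theorem A needs no product, projections or functional calculus. It covers all operator systems and all spaces $A(K)$ of continuous affine functions on compact convex sets. Theorem B removes the predual, the unit and the type $I_2$ restriction from the result of [PS1]. Section 4 shows that extension can fail for subspaces of C\*-algebras that are neither unital nor Jordan subalgebras.

**Method.** The starting point is a device used by Hirota and Oppekepenguin [HO, Lemmas 3.4 and 3.5] for the Fischer–Muszély equation. They test a norm identity against an element $te-b$, which cancels $b$ and leaves a multiple of the unit. This turns information about norms into one-sided information about order. Related order and distance tests appear in [DLMW, Lemma 2.6] and [HaO].

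Such test elements generally leave the sphere. Lemma 2 corrects them so that they lie on it and give the same information. Mankiewicz's theorem then yields linearity near the unit; Lin [L] uses that theorem similarly for $C^1[0,1]$. A bisector lemma, Lemma 3, spreads linearity to the whole sphere. For Theorem B there may be no unit, and we use test elements that cancel a given element away from one minimal projection of the bidual.

## 2. Order unit spaces

An order unit space is a real ordered vector space $V$ with an Archimedean order unit $e$ and the norm $\|v\|=\inf\{t\ge0:-te\le v\le te\}$. We write $e$ for the unit of either space.

Let $M(v)$ and $m(v)$ be the maximum and minimum of $\phi(v)$ over the states $\phi$ of $V$. Then $M$ is sublinear, $m(v)=-M(-v)$, and
$$\|v\|=\max\{M(v),M(-v)\},\qquad M(v+te)=M(v)+t.$$
Also, $v\ge0$ if and only if $m(v)\ge0$. The seminorm $\operatorname{osc}v=M(v)-m(v)$ vanishes exactly on $\mathbb Re$. Put
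$$X_r=X_r(V)=\{x\in V:m(x)=0,\ M(x)\le r\}.$$
Then $X_r=rX_1$ for $r>0$, and $X_1=e-S(V)$.

**Lemma 1 (recognizing the unit).** *The unit is the only $u\in S(V)$ with both of the following properties.*

1. *If $a,b\in S(V)$ satisfy $\|a-u\|<1$ and $\|b-u\|<1$, then $\|a-b\|<1$.*
2. *For every $c\in S(V)$ there is $z\in S(V)$ with $\|z-u\|\le\frac12$ and $\|z-c\|\le\frac12$.*

*Proof.* Since $e-a$ and $e-b$ are positive, $\|a-b\|\le\max\{\|e-a\|,\|e-b\|\}$. So $e$ satisfies (1). It satisfies (2) with $z=(e+c)/2$.

Let $u\ne e$, so that $\alpha=m(u)<1$. If $\alpha>0$, put $b=(u-\alpha e)/(1-\alpha)\in S(V)$. Then
$$\|e-b\|=1,\qquad \|e-u\|=1-\alpha,\qquad \|u-b\|=\alpha,$$
so (1) fails.

If $\alpha=0$, then $c=e-u\in S(V)$. Suppose that $z$ is as in (2), and put $b=u+\frac12e-z$. Then $0\le b\le e$.

A state $\psi$ with $\psi(u)=1$ has $\psi(c)=0$. Hence $\psi(z)=\frac12$ and $\psi(b)=1$, so $b\in S(V)$.

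A state $\phi$ with $\phi(z)=1$ has $\phi(u)\ge\frac12$ and $\phi(e-u)\ge\frac12$. Hence $\phi(u)=\frac12$ and $\phi(b)=0$, so $\|b-z\|=1$. But $\|z-u\|\le\frac12$ and $\|b-u\|=\|\frac12e-z\|\le\frac12$. Again (1) fails. ∎

**Lemma 2 (the corrected test element).** *For distinct $x,y\in X_{1/2}$,*
$$M(y-x)=\max\{\|z-x\|-\|z-y\|: z\in X_1,\ \|z\|=1\}.$$

*Proof.* For such $z$ we have $M(z-x)\ge\frac12\ge M(x-z)$. Thus $\|z-x\|=M(z-x)$, and likewise $\|z-y\|=M(z-y)$. By subadditivity, their difference is at most $M(y-x)$.

Put $w=y-x$. Since $m(x)=m(y)$ and $x\ne y$, we have $w\notin\mathbb Re$. So the continuous function $R\mapsto\operatorname{osc}(y+Rw)$ is at most $\frac12$ at $R=0$ and tends to infinity. Choose $R>0$ at which it equals $1$, and set
$$z=y+te+Rw,\qquad t=-m(y+Rw).$$
Then $m(z)=0$, $M(z)=1$, and
$$M(z-x)-M(z-y)=\big((R+1)M(w)+t\big)-\big(RM(w)+t\big)=M(w).\qquad∎$$

**Lemma 3 (bisectors).** *Let $x,y\in X_1$ have norm one. If $\|x-z\|=\|y-z\|$ for every $z\in X_{5/6}$, then $x=y$.*

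*Proof.* Suppose $x\neq y$, and put
$$x_t=\tfrac{1-t}{2}x+\tfrac{1+t}{2}y,\qquad \mu(t)=-m(x_t),\qquad I=\{t\in\mathbb R:\|x_t\|\le1\}.$$
The set $I$ is a compact interval, and $\mu\le1$ on $I$. The function $\mu$ is convex and vanishes at $\pm1$, so $\mu(t)\ge0$ for $|t|\ge1$.

Taking $z=\frac56x$ gives $\|6y-5x\|=1$, so $11\in I$. Let $T=\max_{t\in I}|t|\ge11$. Interchanging $x$ and $y$ if necessary, assume $T\in I$.

*Claim.* Let $t\in I$ with $|t|\ge5$, let $k\ge\frac12$, and put $\beta=k\mu(t)$. If $\beta\le\frac12$ and $\frac{k+\beta}{k+1}\le\frac56$, then
$$(2\beta-1)e\le x_{-kt}\le e.$$
In particular, $-kt\in I$.

To prove this, let $z=(kx_t+\beta e)/(k+1)$. The assumptions give $z\in X_{5/6}$, and
$$(k+1)(x_{\pm1}-z)=x_{-kt\pm(k+1)}-\beta e.$$
Hence the convex function $F(s)=\|x_s-\beta e\|$ takes equal values at the two endpoints of
$$J=[-kt-(k+1),\,-kt+(k+1)].$$
Also $F(-1)=F(1)=1-\beta$, because $0\le\beta\le\frac12$. The intervals $J$ and $[-1,1]$ have disjoint interiors, since $k|t|-(k+1)\ge4k-1\ge1$.

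A convex function whose secant slopes vanish on two intervals with disjoint interiors is constant on their convex hull. Therefore $F(-kt)=1-\beta$, which proves the claim.

If $\mu(T)\le\frac14$, the claim with $t=T$ and $k=2$ gives $-2T\in I$. This contradicts the choice of $T$.

If $\mu(T)>\frac14$, take $t=T$ and $k=1/(2\mu(T))\in[\frac12,2)$, so that $\beta=\frac12$. The claim gives $0\le x_s\le e$ for $s=-kT$. Thus $s\in I$, $|s|\ge T/2>5$, and $\mu(s)=0$. A second application, with $t=s$ and $k=3$, gives $-3s\in I$. This is again a contradiction, since $|3s|\ge 3T/2$. ∎

We use Mankiewicz's theorem [M]: *a surjective isometry between closed convex sets with nonempty interior in real normed spaces extends to a surjective affine isometry of the spaces.*

**Proof of Theorem A.** By Lemma 1, $\Delta e=e$. Hence
$$g(x)=e-\Delta(e-x)$$
is an isometry of $X_1(V)$ onto $X_1(W)$ with $g(0)=0$. It preserves norms, so it maps $X_r(V)$ onto $X_r(W)$ for $r\le1$. Lemma 2 gives
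$$M(g(y)-g(x))=M(y-x)\qquad(x,y\in X_{1/2}(V)).\tag{1}$$

The set $C_V=\{v:\operatorname{osc}v\le\frac12\}$ is closed and convex, and contains the ball of radius $\frac14$ about $0$. Each of its elements is uniquely $x+te$ with $x\in X_{1/2}$ and $t\in\mathbb R$. Moreover,
$$\|(y+se)-(x+te)\|=\max\{M(y-x)+s-t,\ M(x-y)+t-s\}.$$
By (1), the map $x+te\mapsto g(x)+te$ is an isometry of $C_V$ onto $C_W$.

Mankiewicz's theorem extends this map to a surjective affine isometry $L:V\to W$. We have $L0=0$ and $Le=e$, so $L$ is linear and unital. Since $M(v)=\|v+te\|-t$ for $t\ge\|v\|$, the map $L$ preserves $M$ and $m$. It is therefore an order isomorphism.

Now $h=L^{-1}g$ is a norm-preserving isometry of $X_1(V)$ that fixes $X_{1/2}$ pointwise. Suppose it fixes $X_r$ pointwise, and let $x\in X_1$ have norm $\rho\in(r,6r/5]$. Then
$$\|x-z\|=\|h(x)-z\|\qquad(z\in X_{5\rho/6}).$$
Lemma 3, applied to $x/\rho$ and $h(x)/\rho$, gives $h(x)=x$. Since $\frac12(\frac65)^4>1$, four such steps show that $h$ is the identity.

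Thus $\Delta a=e-L(e-a)=La$ for all $a\in S(V)$. The extension is unique because $S(V)$ spans $V$. ∎

## 3. JB-algebras

### Standard facts

Let $A$ be a JB-algebra. Its bidual is a JBW-algebra with unit $1$, and states of $A$ are identified with normal states of $A^{**}$. Order intervals $[x,y]$ are taken in $A^{**}$. An *atom* is a minimal nonzero projection of $A^{**}$. For a projection $r$, put $U_rx=2r\circ(r\circ x)-r\circ x$; for operators this is $rxr$.

Let $Q$ be the weak\* compact set of positive functionals on $A$ of norm at most one. Its nonzero extreme points are the pure states. We use the following facts from [AS, Chapters 1–5] and [HS].

- **(J1)** $A\cap[0,1]$ is weak\* dense in $[0,1]$.
- **(J2)** The JB-subalgebra generated by $1$ and two elements is isometrically isomorphic to a Jordan algebra of self-adjoint Hilbert space operators (Shirshov–Cohn).
- **(J3)** For a projection $r$, the map $U_r$ is positive and fixes $[0,r]$ pointwise. If $\omega$ is a state of $A^{**}$ with $\omega(r)=1$, then $\omega\circ U_r=\omega$.
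- **(J4)** The formula $U_px=\varphi_p(x)p$ gives a bijection between atoms $p$ and pure states $\varphi_p$ of $A$. For atoms $p,q$ we have $\varphi_p(q)=\varphi_q(p)$. For a projection $r$, the functional $\varphi_p\circ U_r$ is a nonnegative multiple of a pure state.

By Krein–Milman, the pure states determine the order of $A$, and each $x\in A$ satisfies $\|x\|=|\varphi_p(x)|$ for some atom $p$. For $x\in[0,1]$, (J2) gives
$$\varphi_p(x)=1\iff x\ge p,\qquad \varphi_p(x)=0\iff x\le1-p.$$
By (J3), the only state of $A^{**}$ with value $1$ at $p$ is $\varphi_p$. Hence
$$x\in[0,1],\quad\varphi_p(x)<1\quad\Longrightarrow\quad\|p+x\|<2.\tag{2}$$

If $r$ is a projection with $\varphi_p(r)>0$, then (J4) gives an atom $p_r$ such that
$$\varphi_p\circ U_r=\varphi_p(r)\,\varphi_{p_r},\qquad p_r\le r,\qquad \varphi_p(p_r)=\varphi_p(r).\tag{3}$$
The last two relations follow by evaluating the first at $r$ and then at $p_r$.

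### Three lemmas

**Lemma 4.** *If $p,s_1,\dots,s_k$ are atoms and $p\le\sum_i s_i$, then $\varphi_p\le\sum_i\varphi_{s_i}$.*

*Proof.* Let $r$ be a projection with $\varphi_p(r)>0$, and let $t=p_r$. Then
$$\varphi_p(r)=\varphi_t(p)\le\sum_i\varphi_t(s_i)=\sum_i\varphi_{s_i}(t)\le\sum_i\varphi_{s_i}(r).$$
So the inequality holds on all projections. The spectral theorem extends it to all positive elements. ∎

Our test elements will be $U_{1-p}x$ and $p+U_{1-p}x$.

**Lemma 5.** *Let $x\in[0,1]$ and let $p$ be an atom. Put $\lambda=\varphi_p(x)$ and $v=\varphi_p(x^2)-\lambda^2$. Then*
$$\|x-U_{1-p}x\|^2\le\lambda^2+2v\le2\lambda,$$
$$\|x-(p+U_{1-p}x)\|^2\le(1-\lambda)^2+2v\le1-\lambda^2.$$

*Proof.* Represent $x$ and $p$ as operators by (J2). With $y=(1-p)xp$ we have $y^*y=vp$ and
$$x-U_{1-p}x=\begin{pmatrix}\lambda&y^*\\y&0\end{pmatrix}.$$
The squared norm of a block matrix is at most the sum of the squared norms of its blocks, here $\lambda^2+2v$. Apply the same estimate to $1-x$. The remaining inequalities follow from $v\le\lambda(1-\lambda)$. ∎

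The next lemma moves test elements from $A^{**}$ into $A$. It is a form of Kadison transitivity (compare [AP]), and we include a proof. Write $d$ for norm distance between points or sets.

**Lemma 6.** *Let $p$ be an atom, and let $q$ be zero or an atom orthogonal to $p$. Put $F=[p,1-q]$. Then $F\cap A$ is a nonempty subset of $S(A)$, and*
$$d(a,F\cap A)=d(a,F)\qquad(a\in A).$$

*Proof.* Put $f(x)=\varphi_p(1-x)+\varphi_q(x)$, with $\varphi_0=0$. Then $F=\{x\in[0,1]:f(x)=0\}$. For $\delta>0$, let
$$C_\delta=\{c\in A\cap[0,1]:f(c)<\delta\}.$$
This set is convex, and by (J1) its weak\* closure contains $F$. Hahn–Banach separation therefore gives
$$d(a,C_\delta)\le d(a,F)\qquad(a\in A).\tag{4}$$

For $c\in C_\delta$, put $c'=p+U_{1-p}c\in[p,1]$. By (J3), $\varphi_q(c')=\varphi_q(c)$ and $U_{1-q}c'\in F$. Lemma 5 bounds both $\|c-c'\|$ and $\|c'-U_{1-q}c'\|$ by $\sqrt{2\delta}$. Thus $d(c,F)<3\sqrt\delta$.

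Given $\varepsilon>0$, put $\delta_n=4^{-n}\varepsilon^2$. Using (4) repeatedly, choose $c_n\in C_{\delta_n}$ with
$$\|a-c_0\|<d(a,F)+\varepsilon,\qquad \|c_{n+1}-c_n\|<3\cdot2^{-n}\varepsilon.$$
The limit lies in $F\cap A$ and is within $d(a,F)+7\varepsilon$ of $a$. Finally, every element of $F$ is positive and has norm one. ∎

### Proof of Theorem B

For an atom $p$ and $a\in S(A)$, put
$$G_p=\{c\in S(A):\varphi_p(c)=1\},\qquad Z_p=\{c\in S(A):\varphi_p(c)=0\},$$
$$a^\#=\{c\in S(A):\|a-c\|=1\}.$$
We use the same notation in $B$. The diametral sets $a^\#$ also underlie [P] and [LNW2]. Note that all distances in $S(A)$ are at most $1$.

**Step 1. There is a bijection $p\mapsto p'$ between the atoms of $A^{**}$ and $B^{**}$ with $\Delta(G_p)=G_{p'}$.**

We first show that $b_1,\dots,b_n\in S(A)$ lie in a common $G_p$ if and only if some $a\in S(A)$ satisfies $a^\#\subset\bigcap_i b_i^\#$. If they lie in $G_p$, their average is such an $a$, by the triangle inequality.

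Conversely, suppose $a^\#\subset b^\#$ and $a\in G_p$. It suffices to show that $b\in G_p$. Suppose not, and choose an atom $q\le b$. Then $q\ne p$, so the atom $s=q_{1-p}$ is defined. It is orthogonal to $p$, and $\varphi_s(b)\ge\varphi_s(q)>0$.

The element $x=\frac12(1+s-p)$ lies in $[s,1-p]$ and satisfies
$$2(b-x)\le p+b,\qquad 2(x-b)\le s+(1-b).$$
By (2), $\|b-x\|<1$. Lemma 6 now gives $c\in Z_p$ with $\|b-c\|<1$. Then $c\in a^\#\setminus b^\#$, a contradiction.

Call a nonempty subset of $S(A)$ *centred* if each of its finite subsets lies in some $G_p$. We have shown that $\Delta$ and $\Delta^{-1}$ preserve centred sets. If $D$ is centred, the compact faces $\{\omega\in Q:\omega(b)=1\}$, for $b\in D$, have the finite intersection property. An extreme point of their intersection is a pure state. So $D$ lies in a single $G_p$.

If $p\ne q$, put $s=q_{1-p}$ and choose $c\in[p,1-s]\cap A$ by Lemma 6. Then $\varphi_s(c)=0<\varphi_s(q)$, so $c\in G_p\setminus G_q$. Thus the sets $G_p$ are pairwise distinct and are exactly the maximal centred sets. This proves Step 1.

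**Step 2. For all atoms $p,q$, we have $\Delta(Z_p)=Z_{p'}$ and $\varphi_{p'}(q')=\varphi_p(q)$.**

For $a\in S(A)$, evaluation at $\varphi_p$ and Lemmas 5 and 6 give
$$1-\varphi_p(a)\le d(a,G_p)\le\sqrt{1-\varphi_p(a)^2}.$$
So $a\in Z_p$ if and only if $d(a,G_p)=1$. This proves the first assertion.

For the second, it suffices to prove, for $p\ne q$ and $\tau=\varphi_p(q)<1$, that
$$d(G_p,Z_q)=\sqrt\tau.\tag{5}$$

For the lower bound we may assume $\tau>0$. Represent $p,q$ as operators, so that $pqp=\tau p$. If $\xi$ is a unit vector in the range of $p$, then $\xi+\tau^{-1/2}q\xi$ is an eigenvector of $p+q$ with eigenvalue $1+\sqrt\tau$. For $a\in G_p$ and $c\in Z_q$ we have $p+q\le1+a-c$. Hence $\|a-c\|\ge\sqrt\tau$.

For the upper bound, put $s=p_{1-q}$. Then $\varphi_p(s)=1-\tau$, so $\varphi_p(q+s)=1$ and $p\le q+s$. Choose $c\in[s,1-q]\cap A\subset Z_q$. Then $c-s+p\in[p,1]$, so Lemma 6 gives $d(c,G_p)\le\|p-s\|$. In an operator representation of $p$ and $s$,
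$$(p-s)^3=p-s-psp+sps=\tau(p-s).$$
Thus $\|p-s\|\le\sqrt\tau$, which proves (5).

For the next two steps, fix $a\in S(A)$ and put $b=\Delta a$. Let $r_*\in A^{**}$ be the spectral projection of $a$ for $\{1\}$.

**Step 3. Let $s$ be an atom below $r_*$ or below $1-r_*$. Put $\lambda=\varphi_s(a)$ and $v=\varphi_s(a^2)-\lambda^2$. Then**
$$\varphi_{s'}\big((b-\lambda1)^2\big)\le2v.\tag{6}$$

If $s\le r_*$, then $\lambda=1$ and $b\in G_{s'}$, so both sides vanish.

Otherwise choose an atom $t$ with $\varphi_t(a)=1$. Then $t\le r_*$, so $t$ is orthogonal to $s$. Consequently,
$$U_{1-s}a\in[t,1-s],\qquad s+U_{1-s}a\in[s,1].$$
Lemmas 5 and 6 give
$$d(a,Z_s)^2\le\lambda^2+2v,\qquad d(a,G_s)^2\le(1-\lambda)^2+2v.$$
By Steps 1 and 2, the same bounds hold for $d(b,Z_{s'})^2$ and $d(b,G_{s'})^2$.

The seminorm $N_{s'}(x)=\varphi_{s'}(x^2)^{1/2}$ is dominated by the norm. It vanishes on $Z_{s'}$ and on $1-G_{s'}$. Therefore
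$$\varphi_{s'}(b^2)\le\lambda^2+2v,\qquad \varphi_{s'}\big((1-b)^2\big)\le(1-\lambda)^2+2v.$$
Now (6) follows from the identity
$$(b-\lambda1)^2=(1-\lambda)b^2+\lambda(1-b)^2-\lambda(1-\lambda)1.$$

**Step 4. For every atom $p$, we have $\varphi_{p'}(b)=\varphi_p(a)$.**

Fix $n\ge1$. For $0\le i<n$, let $r_i$ be the spectral projection of $a$ for $[i/n,(i+1)/n)$, and let $r_n=r_*$. Keep only the indices with $\tau_i=\varphi_p(r_i)>0$, and put
$$s_i=p_{r_i},\qquad\lambda_i=\varphi_{s_i}(a),\qquad v_i=\varphi_{s_i}(a^2)-\lambda_i^2.$$
Since $s_i\le r_i$, we have $v_i\le n^{-2}$ for $i<n$, and $v_n=0$ if that index occurs. Since $a$ is the sum of its compressions by the spectral projections, (3) gives
$$\sum_i\tau_i=1,\qquad \varphi_p(s_i)=\tau_i,\qquad \varphi_p(a)=\sum_i\tau_i\lambda_i.$$

By Step 2, the atoms $s_i'$ are pairwise orthogonal and $\varphi_{p'}(s_i')=\tau_i$. In particular, $p'\le\sum_i s_i'$. Put $h=b-\sum_i\lambda_is_i'$, so that
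$$\varphi_{p'}(h)=\varphi_{p'}(b)-\varphi_p(a).$$

For each $j$, the seminorm $N_{s_j'}$ vanishes on $\sum_i\lambda_is_i'-\lambda_j1$. Hence (6) gives $\varphi_{s_j'}(h^2)\le2v_j$. By Cauchy–Schwarz and Lemma 4,
$$|\varphi_{p'}(b)-\varphi_p(a)|^2\le\varphi_{p'}(h^2)\le\sum_j\varphi_{s_j'}(h^2)\le2\sum_jv_j\le\frac2n.$$
Letting $n\to\infty$ proves Step 4.

**Step 5. Conclusion.**

The maps $x\mapsto(\varphi_p(x))_p$ and $y\mapsto(\varphi_{p'}(y))_p$ are linear isometric order embeddings of $A$ and $B$ into the same $\ell^\infty$-space. By Step 4, they send $a$ and $\Delta a$ to the same point, for every $a\in S(A)$. The positive spheres span the algebras. So $\Delta$ extends uniquely to a linear isometric order isomorphism $L:A\to B$.

The map $L^{**}$ is also an isometric order isomorphism. It preserves $1$, which is the greatest element of the unit ball. A unital surjective linear isometry between unital JB-algebras is a Jordan isomorphism, by Wright and Youngson's extension of Kadison's theorem [WY]. Hence $L$ is a Jordan isomorphism. ∎

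## 4. Consequences and sharpness

**Corollary.**

1. *Every surjective isometry between the positive unit spheres of two operator systems extends uniquely to a complex-linear unital order isomorphism. The extension is isometric on the self-adjoint parts.*
2. *Let $K,K'$ be compact convex subsets of locally convex spaces. Every surjective isometry $S(A(K))\to S(A(K'))$ is composition with an affine homeomorphism $K'\to K$.*
3. *Every surjective isometry between the positive unit spheres of two JB\*-algebras, in particular of two C\*-algebras, extends uniquely to a Jordan \*-isomorphism.*

*Proof.* For (1) and (3), apply Theorems A and B to the self-adjoint parts and complexify. For (2), take the adjoint of the map in Theorem A and identify $K$ and $K'$ with the state spaces of $A(K)$ and $A(K')$. ∎

**The extension in (1) need not be isometric on the whole operator system.** Consider Arveson's map (see [Pa, Chapter 2]) on $\operatorname{span}\{1,\zeta,\bar\zeta\}\subset C(\mathbb T)$:
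$$\alpha+\beta\zeta+\gamma\bar\zeta\longmapsto\begin{pmatrix}\alpha&2\beta\\2\gamma&\alpha\end{pmatrix}.$$
A self-adjoint element and its image both have $M=\alpha+2|\beta|$ and $m=\alpha-2|\beta|$. So the map restricts to a surjective isometry between the positive spheres of its domain and range. It is the only complex-linear extension of that isometry, and it sends $\zeta$ to an element of norm $2$.

**The unit in Theorem A and the product in Theorem B cannot simply be omitted.** Consider the following subspaces of real $\ell^\infty_3$, with the inherited norm and order:
$$E=\{(s,t,s+t):s,t\in\mathbb R\},\qquad F=\{(s,t/2,s+t):s,t\in\mathbb R\}.$$
Both cones are given by $s,t\ge0$ and are generating. Both positive spheres are parametrized by $0\le s\le1$, $t=1-s$, with distance $|s-s'|$, so they are isometric. But the unit ball of $E$ is a hexagon and that of $F$ is a parallelogram. Hence $E$ and $F$ are not linearly isometric.

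## References

[AP] C. A. Akemann and G. K. Pedersen, Facial structure in operator algebra theory, *Proc. London Math. Soc.* 64 (1992), 418–448.

[AS] E. M. Alfsen and F. W. Shultz, *Geometry of State Spaces of Operator Algebras*, Birkhäuser, 2003.

[DLMW] Y. Dong, L. Li, L. Molnár and N.-C. Wong, Transformations preserving the norm of means between positive cones of general and commutative C\*-algebras, *J. Operator Theory* 88 (2022), 365–406.

[EHKL] Y. Enami, D. Hirota, H. Koshimizu and M.-R. Lin, Surjective isometries on the positive parts of the unit spheres of some function spaces, arXiv:2606.30952.

[ELM] K. Ezumi, M.-R. Lin and T. Miura, A variant of Tingley's problem for positive unit spheres of continuous functions that vanish at infinity, arXiv:2601.17704.

[HaO] O. Hatori and S. Oi, Surjective Fischer–Muszély maps on positive cones of JB-algebras, arXiv:2609.19668.

[HO] D. Hirota and J. Oppekepenguin, On the Fischer–Muszély equation for the positive cones of C\*-algebras, arXiv:2606.28665.

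[HS] H. Hanche-Olsen and E. Størmer, *Jordan Operator Algebras*, Pitman, 1984.

[L] M.-R. Lin, The positive-sphere variant of Tingley's problem for $C^1([0,1])$, arXiv:2611.34765.

[LNW1] C.-W. Leung, C.-K. Ng and N.-C. Wong, On a variant of Tingley's problem for some function spaces, *J. Math. Anal. Appl.* 496 (2021), 124800.

[LNW2] C.-W. Leung, C.-K. Ng and N.-C. Wong, Tingley's problem for positive unit spheres of operator algebras and diametral relations, *Trans. Amer. Math. Soc.*

[M] P. Mankiewicz, On extension of isometries in normed linear spaces, *Bull. Acad. Polon. Sci.* 20 (1972), 367–371.

[N] G. Nagy, Isometries of spaces of normalized positive operators under the operator norm, *Publ. Math. Debrecen* 92 (2018).

[O] OpenAI, A positive solution to Tingley's problem, preprint, September 2026.

[P] A. M. Peralta, On the unit sphere of positive operators, *Banach J. Math. Anal.* 13 (2019), 91–112.

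[Pa] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[PS1] A. M. Peralta and P. Saavedra, Identifying JBW\*-algebras through their spheres of positive elements, *Sci. China Math.*

[PS2] A. M. Peralta and P. Saavedra, The norm reveals projections in the positive unit sphere of an arbitrary C\*-algebra, arXiv:2610.35290.

[W] Wong et al., Reconstructing the Jordan structure of C\*-algebras from the metric on positive unit spheres, arXiv:2610.32029.

[WY] J. D. M. Wright and M. A. Youngson, On isometries of Jordan algebras, *J. London Math. Soc.* 17 (1978), 339–344.
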